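\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Esc}{\mathscr{E}}
\newcommand{\Vsc}{\mathscr{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\eps}{\epsilon}

\title{Variable-Rate Source Coding with Byzantine Sensors:\\ Rate Region, Deterministic Codes, and Eavesdropping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
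\maketitle

\begin{abstract}
Variable-rate distributed source coding is studied when an unknown set of sensors are traitors. Kosut and Tong gave a formula for the optimal sum rate of randomized codes, and stated that it holds whether or not the traitors overhear the honest sensors. Two results are proved here. First, without eavesdropping, the entire tradeoff among the rates of the sensors is determined, for both randomized and deterministic codes. Randomization is unnecessary unless the traitors may know every honest source exactly, and its value in that case is computed. Second, with eavesdropping, the formula of Kosut and Tong is shown to be false. Three traitors who observe only their own sources and the earlier transmissions can take away all but an arbitrarily small fraction of the saving that the formula promises over separate compression. The attack works against every code, regardless of block length, randomization, or feedback.
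\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} study a network of $m$ sensors that observe correlated memoryless sources $X_1,\ldots,X_m$ and describe them to a decoder. Some sensors are \emph{traitors}, which cooperate and may transmit anything. The others are \emph{honest}. The decoder does not know which are which, and it must produce an estimate for each sensor that is correct whenever that sensor is honest.

Compressing each source separately solves the problem at sum rate
\[\Sigma\triangleq H(X_1)+\cdots+H(X_m).\]
With no traitors, the Slepian-Wolf theorem \cite{SW} lowers this to the joint entropy. Kosut and Tong \cite{KT} showed that part of the saving survives a Byzantine attack. In their variable-rate codes, the decoder polls the sensors and decides during the session how much to ask of each. Their main theorem expresses the optimal sum rate $R^*$ as a maximum entropy over the distributions that several different groups of traitors could all counterfeit.

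That theorem leaves two questions open. It says nothing about how the load can be divided among the sensors, and its code needs private randomness at every sensor. We answer both. The theorem is also stated for traitors that eavesdrop, and we show that in this generality it does not hold.

\subsection{Related Work}

Besides the variable-rate sum rate, \cite{KT} treats the rate regions of randomized and deterministic fixed-rate codes. Later work has turned to other problems, such as which functions of uncoded reports can be recovered robustly \cite{ANNP} and Byzantine multiple access channels; see the survey \cite{CDS}. We know of no later work that extends or corrects the variable-rate theorem of \cite{KT}. Incremental binning for many parties without traitors is studied in \cite{TW}.

Our proofs use several known ideas. From \cite{KT} we take the converse by counterfeit sources, incremental binning, and a list of plausible honest sets that shrinks over many rounds. Paying for an expensive check only when it shortens such a list is the principle of dispute control \cite{BH,LV}. We balance the load by Blackwell's approachability argument \cite{Blackwell}, in the form used for max-weight scheduling \cite{TE}. Sources replace randomness against a jammer in \cite{AC}.

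The advantage of speaking last is familiar from simultaneous broadcast \cite{CGMA}. To exploit it against an arbitrary code, we adapt the density-restoring partition of G\"o\"os, Pitassi and Watson \cite{GPW} and apply Marton's coupling inequality \cite{Marton}.

\subsection{Rate Budgets}

The rates of a variable-rate code are random and depend on the attack. We call a set of honest sensors, together with the law of the traitors' side information $W$, a \emph{scenario}. To each scenario we assign a convex set of acceptable rate vectors, its \emph{budget}. We ask whether a single code can stay within the budget of whichever scenario is true. Bounds on the sum rate, on weighted sums and on individual rates are all budgets, as is any combination of them.

\subsection{Main Results}

Theorem~\ref{thm:region} characterizes the achievable budgets when traitors do not eavesdrop. For randomized codes the condition is as follows: whenever several scenarios can counterfeit the same distribution $q$, their budgets must have a common point in the Slepian-Wolf region of $q$. Deterministic codes face one more constraint for each scenario in which $W$ determines all the honest sources. The sum rate of \cite{KT} is a special case.

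Theorem~\ref{thm:eaves} concerns eavesdropping. It gives sources for which $\Sigma-R^*$ is arbitrarily large, but no code saves more than an arbitrarily small fraction of this amount against three eavesdropping traitors. The restriction on eavesdropping in Theorem~\ref{thm:region} therefore cannot be removed. We do not obtain a general formula for the optimal rate with eavesdropping.

Section~\ref{sec:example} gives an example. Section~\ref{sec:model} states the model and Theorem~\ref{thm:region}, Section~\ref{sec:properties} derives its consequences, and Section~\ref{sec:proof} proves it. Section~\ref{sec:eaves} states Theorem~\ref{thm:eaves}, which is proved in Section~\ref{sec:proofeaves}. Section~\ref{sec:conclusion} lists open problems.

\section{Three Sensor Example}\label{sec:example}

Let $X_1=X_2=X_3$ be a uniform bit, and let one sensor be a traitor. Then $R^*=1$.

\subsection{Dividing the Load}

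The code of \cite{KT} polls in a fixed order, so one sensor carries the whole rate. By Theorem~\ref{thm:region}, a randomized code can keep the sum rate at $1$ while holding every sensor to rate $1/2$. It can spread the load over three sensors while they agree, and over two once the traitor is found. No smaller common cap is possible, since the traitor may send nothing useful.

\subsection{Deterministic Coding}

Split each block into halves $a$ and $b$, and let the sensors send $a$, $b$ and $a\oplus b$. If the three messages sum to zero, they are all correct. Otherwise the decoder asks everyone for the whole block. The traitor then contradicts either the majority or its own message, so this happens only once. Over many blocks the sum rate is $3/2$, and Theorem~\ref{thm:region} shows that no deterministic code does better.

Now give each sensor an additional independent variable of entropy $\delta>0$ that the other sensors do not see. The traitor can no longer predict these variables, and the optimal deterministic sum rate becomes $1+3\delta$, the same as with randomization.

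\section{Variable-Rate Model and Result}\label{sec:model}

\subsection{Notation}

Source alphabets are finite and logarithms are to base $2$. Let $\Mc=\{1,\ldots,m\}$, let $p$ be the law of $X_\Mc$, and put $M=\log|\Xc_\Mc|$. The type of a sequence is $t(\cdot)$, and distances between distributions or vectors are in $\ell_1$. For $\rho\in\mathbb{R}_+^m$ write $\rho(\Ac)=\sum_{i\in\Ac}\rho_i$. The Slepian-Wolf region of a set $\Sc$ under a distribution $q$ is
\[\SW_q(\Sc)\triangleq\{\rho\in\mathbb{R}_+^m:\rho(\Ac)\ge H_q(X_\Ac|X_{\Sc\setminus\Ac})\text{ for all }\Ac\subset\Sc\}.\]

A scenario $\theta$ consists of a nonempty honest set $\Hc_\theta$ and a channel $r(w|x_\Mc)$ with finite output alphabet. The pairs $(X_\Mc,W)$ are i.i.d.\ with law $p_\theta=p\,r$. The code must handle a given finite set $\Theta$ of scenarios. Infinite sets are discussed in Section~\ref{sec:properties}. We call $\theta$ \emph{exposed} if $H(X_{\Hc_\theta}|W)=0$.

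\subsection{Communication Protocol}

The protocol is that of \cite{KT}. A code of block length $n$ runs a bounded number of transactions. In each one, the decoder chooses a sensor and one of $K$ queries, as a function of the replies so far. The sensor replies with a nonempty bit string whose length is fixed by the sensor and the query. An honest reply is a function of $X_i^n$, the queries sent to sensor $i$ so far and, in a \emph{randomized} code, the private coins of that sensor. A \emph{deterministic} code has no coins.

At the end the decoder outputs $\hat X_\Mc^n$. The rate $\rho_i$ is the number of bits sent by sensor $i$, divided by $n$. The \emph{feedback ratio} is $\log K$ divided by the length of the shortest reply.

The traitors know the code, $W^n$ and all past queries, and they may randomize. They \emph{eavesdrop} if they also see the past replies of honest sensors. Until Section~\ref{sec:eaves} they do not eavesdrop, except where we say so.

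\subsection{Problem Statement and Main Result}

A budget is a nonempty closed convex set $\Cc\subset\mathbb{R}_+^m$ such that $0\le\rho'\le\rho\in\Cc$ implies $\rho'\in\Cc$. A family of budgets $\{\Cc_\theta\}$ is \emph{achievable} if there is a sequence of codes, with block length tending to infinity and feedback ratio tending to zero, and a sequence $\alpha_n\to0$ such that the following holds. In every scenario $\theta$ and for every traitor strategy, with probability at least $1-\alpha_n$, we have $\hat X^n_{\Hc_\theta}=X^n_{\Hc_\theta}$ and $\rho$ is within $\alpha_n$ of $\Cc_\theta$.

The distributions that the traitors can counterfeit in scenario $\theta$ form the compact set
\[\Qc_\theta\triangleq\Big\{\sum_w p_\theta(x_{\Hc_\theta},w)\,\bar q(x_{\Hc_\theta^c}|w):\bar q\text{ a channel}\Big\}.\]
Every $q\in\Qc_\theta$ agrees with $p$ on $\Hc_\theta$. For exposed $\theta$, every such $q$ is in $\Qc_\theta$.

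Let $\Esc$ be empty when codes are randomized, and let it be the set of exposed scenarios when codes are deterministic. For nonempty $\Vsc\subset\Theta$ define
\[\Qc(\Vsc)\triangleq\bigcap_{\theta\in\Vsc}\Qc_\theta,\qquad
\Uc(\Vsc)\triangleq\bigcup_{\theta\in\Vsc}\Hc_\theta,\qquad
\Oc(\Vsc)\triangleq\bigcup_{\theta\in\Vsc\cap\Esc}\Hc_\theta,\]
\[\Rc(\Vsc,q)\triangleq\SW_q(\Uc(\Vsc))\cap\bigcap_{\theta\in\Vsc\cap\Esc}\SW_p(\Hc_\theta).\]
We write $\Uc$ and $\Oc$ when $\Vsc$ is understood.

\begin{theorem}\label{thm:region}
For randomized codes and for deterministic codes, $\{\Cc_\theta\}$ is achievable if and only if, for every nonempty $\Vsc\subset\Theta$ and every $q\in\Qc(\Vsc)$,
\begin{equation}\Rc(\Vsc,q)\cap\bigcap_{\theta\in\Vsc}\Cc_\theta\ne\emptyset.\label{eq:main}\end{equation}
This remains true if the traitors may eavesdrop in the exposed scenarios.
\end{theorem}

The proof is in Section~\ref{sec:proof}. Note that each set in \eqref{eq:main} is preserved when the coordinates of its points are truncated at $M$.

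\section{Properties of the Variable-Rate Region}\label{sec:properties}

A linear cost can be minimized over $\Rc(\Vsc,q)$ by a variant of the greedy algorithm \cite{Edmonds}. Let $\Pc(\Vsc)$ be the polytope of vectors in $[0,M]^m$ that vanish outside $\Oc$ and lie in $\SW_p(\Hc_\theta)$ for all $\theta\in\Vsc\cap\Esc$.

\begin{lemma}\label{lem:greedy}
Let $q\in\Qc(\Vsc)$, let $\pi\in\Pc(\Vsc)$, and let $i_1,\ldots,i_u$ be an ordering of $\Uc\setminus\Oc$. Define $y$ by
\begin{equation}y_{i_j}=H_q(X_{i_j}|X_\Oc X_{i_1}\cdots X_{i_{j-1}}),\qquad y_i=\pi_i\ \text{ for }i\notin\Uc\setminus\Oc.\label{eq:y}\end{equation}
Then $y\in\Rc(\Vsc,q)$. Suppose further that $\lambda\in\mathbb{R}_+^m$, that $\pi$ minimizes $\lambda\cdot\pi$ over $\Pc(\Vsc)$, and that $\lambda_{i_1}\le\cdots\le\lambda_{i_u}$. Then $y$ minimizes $\lambda\cdot\rho$ over $\Rc(\Vsc,q)$.
\end{lemma}
\begin{IEEEproof}
List the honest sets of $\Vsc\cap\Esc$ as $\Hc_1,\Hc_2,\ldots$. Partition $\Uc$ into the sets $\Dc_j=\Hc_j\setminus\bigcup_{j'<j}\Hc_{j'}$, followed by $\{i_1\},\ldots,\{i_u\}$. Given $\Ac\subset\Uc$, expand $H_q(X_\Ac|X_{\Uc\setminus\Ac})$ by the chain rule along this partition. The term for $\Ac\cap\Dc_j$ is conditioned on all other sources in $\Hc_j$, where $q$ agrees with $p$, so it is at most $\pi(\Ac\cap\Dc_j)$. The term for $i_j\in\Ac$ is at most $y_{i_j}$. Hence $y\in\Rc(\Vsc,q)$.

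Now let $\rho\in\Rc(\Vsc,q)$. Restricting $\rho$ to $\Oc$ and truncating gives a point of $\Pc(\Vsc)$, so $\sum_{i\in\Oc}\lambda_i\rho_i\ge\lambda\cdot\pi$. For $\Ac=\{i_j,\ldots,i_u\}$ we have $\rho(\Ac)\ge H_q(X_\Ac|X_{\Uc\setminus\Ac})=y(\Ac)$. On $\Uc\setminus\Oc$, the vector $\lambda$ is a nonnegative combination of the indicators of these sets. Thus $\lambda\cdot\rho\ge\lambda\cdot y$.
\end{IEEEproof}

The optimal $\pi$ and ordering do not depend on $q$. This is what allows the decoder to use them before it knows the attack.

\emph{1) Individual rates:} Caps $R_i(\theta)$ on the individual sensors are achievable if and only if the vector $(\min_{\theta\in\Vsc}R_i(\theta))_{i\in\Mc}$ lies in $\Rc(\Vsc,q)$ for all $\Vsc$ and $q\in\Qc(\Vsc)$.

\emph{2) Sum rate:} By Lemma~\ref{lem:greedy} with equal weights, a sum rate function $R(\theta)$ is achievable if and only if, for all $\theta$,
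\begin{equation}R(\theta)\ge\sup_{\Vsc\ni\theta,\ q\in\Qc(\Vsc)}\Big[\min_{\pi\in\Pc(\Vsc)}\pi(\Mc)+H_q(X_{\Uc(\Vsc)}|X_{\Oc(\Vsc)})\Big].\label{eq:sum}\end{equation}
When $\Esc$ is empty, the right side is the formula of \cite[Theorem 1]{KT}:
\begin{equation}R^*(\theta)\triangleq\sup_{\Vsc\ni\theta,\ q\in\Qc(\Vsc)}H_q(X_{\Uc(\Vsc)}).\label{eq:kt}\end{equation}

\emph{3) The value of randomization:} If no scenario is exposed, deterministic codes achieve everything that randomized codes do. If every scenario is exposed, then $p\in\Qc(\Theta)$ and $\Oc=\Uc$ for deterministic codes. By Lemma~\ref{lem:greedy}, condition \eqref{eq:main} then says that the budgets have a common point in $\bigcap_\theta\SW_p(\Hc_\theta)$. This is the randomized fixed-rate region of \cite[Theorem 2]{KT}. Against perfectly informed traitors, therefore, variable rate without randomization is exactly as good as randomization without variable rate.

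\emph{4) Infinitely many scenarios:} Formula \eqref{eq:sum}, with $\Vsc$ finite, also holds when each honest set has an arbitrary closed set of channels into a fixed alphabet. Here, as in \cite{KT}, the error bound is uniform in $\theta$ and the rates converge pointwise. The converse is unchanged, because it uses finitely many scenarios at a time.

For achievability, partition the channels into finitely many cells of small diameter. Replace each cell by the channel that outputs $w$ with probability $\inf_r r(w|x_\Mc)$, the infimum being over the cell, and otherwise outputs $x_\Mc$ itself. This channel can simulate every member of the cell, so a code for the resulting finite problem handles $\Theta$.

It remains to let the diameter vanish. A maximizer in \eqref{eq:sum} needs, besides $\theta$, at most one exposed and one unexposed scenario per honest set. So along a subsequence the honest sets and their exposure are constant, the channels converge to a finite set $\Vsc\subset\Theta$ containing $\theta$, and the maximizing distributions converge to some $q\in\Qc(\Vsc)$. A limit of exposed scenarios is exposed, and additional exposed scenarios only shrink $\Rc(\Vsc,q)$. The limiting rate is therefore at most the right side of \eqref{eq:sum}.

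\section{Proof of Theorem~\ref{thm:region}}\label{sec:proof}

\subsection{Converse}

Fix $\Vsc$, $q\in\Qc(\Vsc)$ and $\delta>0$. We may assume that the sources outside $\Uc$ are constant under $q$, since making them so preserves membership in $\Qc(\Vsc)$ and does not change $\Rc(\Vsc,q)$. In each scenario of $\Vsc$, let the traitors counterfeit $q$ and then follow the code. All these attacks produce the same experiment, an honest session on a source with law $q$. In this experiment, with probability tending to one, $X_\Uc^n$ is decoded correctly and $\rho$ is within $\delta$ of every $\Cc_\theta$, $\theta\in\Vsc$.

Let $\Ac\subset\Uc$, and fix $X^n_{\Uc\setminus\Ac}$ and all coins. The session is then determined by the replies of $\Ac$. By Kraft's inequality, at most $2^b$ outputs are possible when those replies total at most $b$ bits. The conditional asymptotic equipartition property (AEP) gives, with probability tending to one,
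\begin{equation}\rho(\Ac)\ge H_q(X_\Ac|X_{\Uc\setminus\Ac})-\delta.\label{eq:c1}\end{equation}

Next let $\theta\in\Vsc\cap\Esc$ and $\Hc=\Hc_\theta$. Let $D$ be the set of sequences $x_\Hc^n$ that are decoded correctly whatever the traitors reply. The code is deterministic and the traitors know $X_\Hc^n$, so outside $D$ they can compute replies that cause an error. Hence $\Pr(X_\Hc^n\in D)\to1$.

Fix $\Ac\subset\Hc$ and $x^n_{\Hc\setminus\Ac}$. Suppose that two values of $x_\Ac^n$ both give members of $D$, and that they occur in two sessions with the same queries and replies on each link of $\Ac$. Substituting the second value into the first session changes no reply, so it does not change the output. By the definition of $D$, the two values are equal.

If $\phi$ is the feedback ratio, the links of $\Ac$ have at most $(b+1)^m2^{(1+\phi)b}$ possible histories with at most $b$ reply bits. Since $\phi\to0$, the conditional AEP gives, with probability tending to one in our experiment,
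\begin{equation}\rho(\Ac)\ge H_p(X_\Ac|X_{\Hc\setminus\Ac})-\delta.\label{eq:c2}\end{equation}

Thus some vector satisfies all of \eqref{eq:c1} and \eqref{eq:c2} and is within $\delta$ of each budget of $\Vsc$. Truncating at $M$ and taking a limit point as $\delta\to0$ proves \eqref{eq:main}.

\subsection{Achievability Preliminaries}

Fix $\eps>0$ and a number of rounds $N$. From now on $n$ is the length of the block handled in one round. Let $J=\lfloor M/\eps\rfloor+2$. For a sensor $i$, a set $\Sc\not\ni i$ and $2\le j\le J$, put
\[\Lc_{i,j}(x_\Sc^n)\triangleq\{x_i^n:(j-2)\eps\le H_{t(x_\Sc^nx_i^n)}(X_i|X_\Sc)<(j-1)\eps\}.\]
As $j$ varies, these sets partition $\Xc_i^n$.

\begin{lemma}\label{lem:list}
Let $B>4M/\eps$ be an integer. For large $n$ there are maps $f_{i,1},\ldots,f_{i,J}$ from $\Xc_i^n$ to strings of $\lceil n\eps\rceil$ bits such that, for all $\Sc$, $x_\Sc^n$ and $j$, at most $B$ members of $\Lc_{i,j}(x_\Sc^n)$ share a value of $(f_{i,1},\ldots,f_{i,j})$.
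\end{lemma}
\begin{IEEEproof}
Choose the maps uniformly at random. Counting types gives $|\Lc_{i,j}(x_\Sc^n)|\le2^{n(j-1/2)\eps}$ for large $n$. So some $B+1$ members collide with probability at most $2^{nM}2^{nB(j-1/2)\eps}2^{-nBj\eps}=2^{n(M-B\eps/2)}$. There are at most $2^mJ2^{nM}$ choices of $(\Sc,x_\Sc^n,j)$, and the union bound applies.
\end{IEEEproof}

The decoder \emph{tests} a list of at most $B$ candidates for $X_i^n$ as follows. Regard a block as the coefficients of a polynomial of degree less than $n$ over the field with $2^{\lceil\sqrt n\rceil}$ elements. Every sensor sends a seed of $s=\lceil n^{1/4}\rceil$ symbols. In a randomized code these are fresh coin flips. In a deterministic code they are source symbols from $s$ time slots reserved for this test, outside the $N$ blocks. The decoder forwards the $m$ seeds to sensor $i$. That sensor maps them injectively to a field element and returns the value of its polynomial there. A candidate \emph{passes} if it has the same value.

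\begin{lemma}\label{lem:test}
If the true scenario is not in $\Esc$ and sensor $i$ is honest, the probability that a wrong candidate passes tends to zero. This holds even with eavesdropping.
\end{lemma}
\begin{IEEEproof}
Condition on the true block, the session before the test, and the traitors' side information and coins. A wrong candidate passes at no more than $Bn$ field elements. Whatever the traitors contribute, at most $Bn$ values of the honest seeds can lead to one of them. With coins, the probability is thus at most $Bn2^{-s}$. With source symbols, its average is at most $Bn\gamma^s$, where $\gamma=\sum_w\max_{x}p_\theta(X_{\Hc_\theta}=x,W=w)$. As the scenario is not exposed, $\gamma<1$.
\end{IEEEproof}

By compactness we can choose $\eta>0$ with the following property. If a distribution is within $\eta$ of $\Qc_\theta$ for every $\theta\in\Vsc$, then its conditional entropies $H(X_i|X_\Sc)$ are all within $\eps$ of those of some $q\in\Qc(\Vsc)$.

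\subsection{Coding Scheme Procedure}

\emph{1) Code Structure:} For each $\Vsc$ and each vertex $\pi$ of $\Pc(\Vsc)$, fix an encoder of rate $\pi_i+\eps$ for every $i\in\Oc$. Choose them so that each $\theta\in\Vsc\cap\Esc$ has a decoder recovering $X^n_{\Hc_\theta}$ from the codewords of $\Hc_\theta$ with vanishing error probability. Random binning \cite{Cover} and a union bound over $\theta$ provide such encoders.

The decoder keeps a set $\Vsc$, initially $\Theta$, and a weight vector $\lambda$, initially $0$.

\emph{2) Round Method:} Each round uses a new block. The decoder chooses a vertex $\pi$ and an ordering of $\Uc\setminus\Oc$ that are optimal for $\lambda$ in Lemma~\ref{lem:greedy}. It then takes three steps.
\begin{enumerate}
\item[(i)] It collects the codewords of $\Oc$ and runs the decoder of each $\theta\in\Vsc\cap\Esc$. The step fails if two of them disagree about a sensor. Otherwise each $i\in\Oc$ has a single estimate $\hat x_i^n$, which is tested. The step fails if some estimate does not pass.
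\item[(ii)] It takes the sensors $i\in\Uc\setminus\Oc$ in order. Let $\hat x_\Sc^n$ be the estimates found so far in this round. The decoder requests $f_{i,1},f_{i,2},\ldots$ one at a time. After the $j$th, for $j\ge2$, it tests the members of $\Lc_{i,j}(\hat x_\Sc^n)$ that match all $j$ values. The first candidate to pass becomes $\hat x_i^n$, and the decoder moves to the next sensor. The step fails if none has passed by $j=J$.
\item[(iii)] It assigns fixed constant blocks to the sensors outside $\Uc$. The step fails if $t(\hat x_\Mc^n)$ is farther than $\eta$ from $\Qc_\theta$ for some $\theta\in\Vsc$.
\end{enumerate}

\emph{3) Acceptance:} If no step fails, the decoder outputs $\hat x_\Mc^n$. It picks $q\in\Qc(\Vsc)$ as in the choice of $\eta$ and forms $y$ by \eqref{eq:y}. It picks a point $v\in[0,M]^m$ of the set in \eqref{eq:main}, and replaces $\lambda$ by the coordinatewise positive part $(\lambda+y-v)^+$.

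\emph{4) Audit:} As soon as a step fails, the decoder asks each sensor in $\Uc$ for its uncoded block $\bar x_i^n$. It assigns the constant blocks outside $\Uc$ and outputs $\bar x_\Mc^n$. It removes $\theta$ from $\Vsc$ if any of the following holds.
\begin{enumerate}
\item[(a)] Some $i\in\Hc_\theta$ sent a codeword, bin index or polynomial value in this round that does not match $\bar x_i^n$.
\item[(b)] $\theta\in\Esc$, and the estimate made by its decoder differs from $\bar x^n_{\Hc_\theta}$.
\item[(c)] $\theta\notin\Esc$, and for some $i\in\Hc_\theta$ a candidate other than $\bar x_i^n$ passed a test in this round.
\item[(d)] $t(\bar x_\Mc^n)$ is farther than $\eta$ from $\Qc_\theta$.
\end{enumerate}

The session stops if $\Vsc$ becomes empty. After the last round, the $O(s)$ reserved symbols are sent uncoded. All replies are padded to at least $\sqrt n$ bits. The number of transactions is bounded independently of $n$, and each query takes $O(n^{1/4})$ bits, so the feedback ratio vanishes.

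\subsection{Error Probability}

Let $\theta$ be the true scenario and $\Hc=\Hc_\theta$. Consider a round that begins with $\theta\in\Vsc$. An audit outputs the honest blocks correctly. So does an accepted round, except with vanishing probability. This follows from the choice of encoders if $\theta\in\Esc$, and from Lemma~\ref{lem:test} otherwise. For the same reasons, (b) and (c) remove $\theta$ with vanishing probability. Rule (a) never removes it.

For (d), fix the traitors' coins and one of the $2^{o(n)}$ possible query sequences. The blocks $\bar x^n_{\Hc^c}$ are then a function of the side information. Given the side information, the honest symbols are independent across time, with laws $p_\theta(x_\Hc|w)$. By Hoeffding's inequality, except with probability $2^{-\Omega(n)}$, the type $t(\bar x_\Mc^n)$ is within $\eta/2$ of
\[\sum_w t(W^n)(w)\,p_\theta(x_\Hc|w)\,\bar q(x_{\Hc^c}|w),\]
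where $\bar q$ is the conditional type of $\bar x^n_{\Hc^c}$ given $W^n$. When $t(W^n)$ is within $\eta/2$ of the law of $W$, this distribution is within $\eta/2$ of $\Qc_\theta$. A union bound over query sequences shows that (d) removes $\theta$ with vanishing probability.

Only this last argument used the absence of eavesdropping. If $\theta$ is exposed it is not needed, because (d) then cannot apply when $t(X_\Hc^n)$ is within $\eta$ of the law of $X_\Hc$.

Hence, with probability tending to one uniformly over attacks, $\theta$ stays in $\Vsc$ for all $N$ rounds and all honest blocks are decoded correctly.

\subsection{Code Rate}

We claim that every audit removes a scenario. Suppose one does not. By (a), the replies of each sensor in $\Uc$ match its uncoded block. By (b), the estimates in step (i) equal the uncoded blocks, so that step did not fail. In step (ii), $\bar x_i^n$ is a passing candidate for some $j$, so an estimate was found. Since $i\notin\Oc$, it is honest in some scenario of $\Vsc\setminus\Esc$, and (c) gives $\hat x_i^n=\bar x_i^n$. By (d), step (iii) did not fail either. This is a contradiction.

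There are therefore at most $|\Theta|$ audited rounds. In each of them a sensor sends at most $n(2M+2\eps)+o(n)$ bits.

In an accepted round, sensor $i$ sends at most $n(y_i+3\eps)+o(n)$ bits, by the definitions of $\Lc_{i,j}$ and $\eta$. Lemma~\ref{lem:greedy} gives $\lambda\cdot(y-v)\le0$, so
\[\|(\lambda+y-v)^+\|_2^2\le\|\lambda\|_2^2+mM^2.\]
Every coordinate of the final $\lambda$ is thus at most $M\sqrt{mN}$. The final $\lambda$ also dominates the sum of $y-v$ over the accepted rounds. It follows that
\[\rho_i\le\frac1N\sum_{\text{accepted}}v_i+3\eps+M\sqrt{\frac mN}+\frac{|\Theta|(2M+2\eps)}{N}+o(1).\]
If the true scenario $\theta$ is never removed, every $v$ lies in $\Cc_\theta$. So does $\frac1N\sum v$, because $\Cc_\theta$ is convex and contains $0$. Letting $n\to\infty$, then $N\to\infty$ and $\eps\to0$, completes the proof.

\section{Eavesdropping Traitors}\label{sec:eaves}

Theorem~1 of \cite{KT} asserts that \eqref{eq:kt} is achievable even against traitors that eavesdrop. The argument, in Section V-G of that paper, varies the polling order so that each possible group of traitors sometimes speaks first. However, an order that prevents eavesdropping in one scenario permits it in the others. The decoder then cannot reject another scenario $\theta'$ merely because the observed type is far from $\Qc_{\theta'}$, and the type need not lie near the intersection $\Qc(\Vsc)$. The next theorem shows that no code can avoid this difficulty.

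\begin{theorem}\label{thm:eaves}
Let $m\ge5$ and $0<\delta<1$. Let $\Theta$ allow every set of at most three traitors, with $W$ equal to the traitors' own sources. There are a distribution $p$, numbers $\Gamma\ge1/\delta$ and $\alpha>0$, and scenarios $\theta_1,\ldots,\theta_4$ with the following properties.
\begin{enumerate}
\item $R^*(\theta)\le\Sigma-\Gamma$ for every $\theta\in\Theta$.
\item Take any randomized code, with any block length and feedback ratio. Suppose that, against all eavesdropping traitors, its error probability is at most $\alpha$ in each of $\theta_1,\ldots,\theta_4$, and in one of them its sum rate exceeds $R$ with probability at most $\alpha$. Then $R\ge\Sigma-\delta\Gamma$.
\end{enumerate}
\end{theorem}

Separate compression achieves $\Sigma$ against any attack, so the optimal rate in these four scenarios lies between $\Sigma-\delta\Gamma$ and $\Sigma$. The gap $\Gamma$ is unbounded, although in our construction it is small compared with $\Sigma$.

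The idea is as follows. Each of four sensors has a secret index. Their reports are redundant unless the reports of two sensors together encode the index of a third. Without eavesdropping, this happens at most half of the time. With eavesdropping, the traitors wait until the session discloses one index, and then write it into the reports of two sensors that have not yet said much.

\section{Proof of Theorem~\ref{thm:eaves}}\label{sec:proofeaves}

\subsection{The Source}

Choose an integer $\Delta$ and then a multiple $k$ of $8$ such that
\begin{equation}\beta\triangleq\frac{96}{\Delta}+10\sqrt{\frac{512\Delta}{k}}\le\frac\delta4.\label{eq:beta}\end{equation}
An integer $\ell$ will be chosen last, and $\Gamma=\ell/2$. Let $d_H$ denote Hamming distance. Repeating the rows of a Hadamard matrix gives words $c_1,\ldots,c_8\in\{0,1\}^k$ at pairwise distance $k/2$. Group the first four sensors into the \emph{pairs} $\{1,2\}$ and $\{3,4\}$. All random choices below are independent unless stated otherwise.

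\emph{1) Labels:} For $i\le4$, let the \emph{table} $T_i$ be an $8\times8$ array of uniform $k$-bit words, and let the index $E_i$ be uniform on $\{1,\ldots,8\}$. The \emph{label} $A_i$ consists of $E_i$ and row $E_i$ of $T_i$. Let $\Lambda=8\cdot2^{8k}$ be the number of labels. If $\{j,l\}$ is the pair not containing $i$, let $G_i$ be the event
\begin{equation}d_H\big(T_j(E_j,E_l)\oplus T_l(E_l,E_j),\,c_{E_i}\big)\le k/5.\label{eq:G}\end{equation}
It depends only on the labels, so we regard it as a set of quadruples of labels. Put $G=G_1\cup\cdots\cup G_4$.

\emph{2) Slices:} For each quadruple $a$ of labels, draw four $\ell$-bit strings $Z_{a,1},\ldots,Z_{a,4}$. They are uniform if $a\in G$, and uniform subject to having sum zero modulo $2$ if $a\notin G$. Let $Z$ be the whole collection, which is uniform on a binary vector space. The \emph{slice} of sensor $i$ is $(Z_{a,i}:a_i=A_i)$.

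When the labels are $a$, the four slices contain all four strings indexed by $a$, and at most three strings for any other quadruple. They therefore fix exactly
\begin{equation}4\ell\Lambda^3-\ell\,\mathbf 1\{a\notin G\}\label{eq:rank}\end{equation}
linearly independent bits of $Z$.

\emph{3) Pads:} Give every two of the first four sensors a common uniform $\ell$-bit string. Also, for each $i\le4$, split the bit string $(Z,T_i)$ into three uniformly random additive shares, and give one to each sensor in $\{1,2,3,4\}\setminus\{i\}$. The \emph{pad} $P_i$ consists of the three strings and three shares given to sensor $i$. Each single pad is uniform and independent of $Z$, the tables and the indices.

\emph{4) Observations:} For $i\le4$, $X_i$ consists of the label, slice and pad of sensor $i$. Let $X_5$ equal $Z$ with a small positive probability and be erased otherwise, the probability being so small that $H(X_5)\le1$. Any further sources are constant. Thus
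\begin{equation}\Sigma=4\log\Lambda+4\ell\Lambda^3+4H(P_1)+H(X_5).\label{eq:Sigma}\end{equation}

Let $\theta_i$ be the scenario whose traitors are $\{1,2,3,4\}\setminus\{i\}$. In it, $W$ determines $Z$ and $T_i$, and $W$ is independent of $E_i$.

\subsection{Rate Without Eavesdropping}

Let $q\in\Qc(\Vsc)$. Each source in $\Uc$ has its true marginal under $q$. If $\Uc$ omits one of the first four sensors, then $H_q(X_\Uc)\le\Sigma-\ell$. The same bound holds if an honest set of $\Vsc$ contains two of them, since those two share $\ell$ bits. The only remaining case is $\Vsc=\{\theta_1,\ldots,\theta_4\}$.

Since $q\in\Qc_{\theta_i}$, the index $E_i$ is uniform and independent of the other three labels under $q$. Those labels allow at most one value of $E_i$ in \eqref{eq:G}. Hence $q(G_i)\le1/8$ and $q(G)\le1/2$.

For each $i\le4$ we have $q(x_i,x_5)=p(x_i,x_5)$. So when $X_5$ is not erased, all four reported slices are slices of $X_5$. In that case, if the labels are $a\notin G$, the four reported strings indexed by $a$ sum to zero. Since $q\in\Qc_{\theta_1}$, the erasure event is independent of $(X_1,\ldots,X_4)$ under $q$. The same implication therefore holds with $q$-probability one.

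Consequently the slices have entropy at most $4\ell\Lambda^3-\ell/2$ given the labels. By \eqref{eq:Sigma}, $H_q(X_\Mc)\le\Sigma-\ell/2$. This proves part 1.

\subsection{Attack Procedure}

Fix a code of block length $n$. For $i\le4$, let $S_i$ consist of $A_i^n$, $P_i^n$ and the coins of sensor $i$, and let $\omega_i=(S_i,T_i^n)$. Let $\omega_5$ consist of the erasure pattern and the coins of sensors $5,\ldots,m$. Given $Z^n$ and the queries, honest replies are functions of $S_i$ or $\omega_5$. For each $i\le4$, the variables $Z^n$, $\omega_i$ and $\omega_5$ are independent.

We first define a random process, and then show that the traitors can realize it in each $\theta_i$. The process keeps a \emph{record}, initially $Z^n$. It also keeps a distribution $\mu_i$ for each $\omega_i$, initially its true marginal law. To \emph{reveal} a function of $\omega_i$ means to draw its value according to $\mu_i$, add the value to the record, and condition $\mu_i$ on it. The process runs the decoder and answers each query by revealing the corresponding reply. Between queries it makes further revelations, as follows.

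Each $T_i^n$ has $8n$ rows, indexed by a time $t$ and a row number $e$. A row is \emph{true} if $e=E_{i,t}$ and is a \emph{decoy} otherwise. All rows start \emph{open}. A time is \emph{fresh} if its rows are open in all four tables. Let $\tau=2^{\Delta-8k}<1$. An assignment $x$ of values to a nonempty set $C$ of open rows of $T_i^n$ is \emph{heavy} if
\[\mu_i(T_{i,C}=x)>\tau^{|C|}.\]
Initially no assignment is heavy.

To \emph{clean} sensor $i$, repeat the following while a heavy assignment exists. Choose one with $|C|$ minimum, by a fixed rule, and reveal whether $T_{i,C}=x$. If so, close the rows of $C$. Each positive answer closes a row and each negative answer shrinks the support of $T_i^n$, so cleaning terminates.

After each reply of a sensor $i\le4$, make its pair the current pair and run this loop.
\begin{enumerate}
\item Clean both sensors of the current pair. Let $\Jc$ be the set of times that cease to be fresh during this step. If $\Jc$ is empty, exit. Otherwise choose, for each $t\in\Jc$, a row at time $t$ that has just been closed, and let $\hat e_t$ be its row number.
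\item Let $\{j,l\}$ be the other pair. Draw their tables at the times in $\Jc$ jointly, from the coupling in Lemma~\ref{lem:couple} below. Add both to the record, condition each of $\mu_j$ and $\mu_l$ on its own tables, and close these rows.
\item Make $\{j,l\}$ the current pair and return to step 1.
\end{enumerate}
Every pass that does not exit uses up a fresh time, so the loop terminates. By induction, the pair used in step 2 has no heavy assignment, and its rows at the times in $\Jc$ are open. On exit, no sensor has a heavy assignment.

Say that $t\in\Jc$ is \emph{missed} if, for some $e$ and $e'$,
\[d_H\big(T_{j,t}(e,e')\oplus T_{l,t}(e',e),\,c_{\hat e_t}\big)>k/5.\]

\begin{lemma}\label{lem:couple}
In step 2, the laws of the two sets of tables under $\mu_j$ and $\mu_l$ have a coupling in which the expected number of missed times is at most $10|\Jc|\sqrt{512\Delta/k}$.
\end{lemma}
\begin{IEEEproof}
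We use Marton's inequality \cite{Marton}: a law on $\{0,1\}^b$ whose divergence from the uniform law is $D$ bits can be coupled with the uniform law at expected Hamming distance at most $\sqrt{bD(\ln2)/2}$, which is at most $\sqrt{bD}$.

Here $b=64k|\Jc|$. No assignment is heavy, so each of the two laws has all probabilities at most $\tau^{8|\Jc|}=2^{8\Delta|\Jc|-b}$. Thus $D\le8\Delta|\Jc|$. Let $(Y_t)_{t\in\Jc}$ be uniform tables and put $Y'_t(e',e)=Y_t(e,e')\oplus c_{\hat e_t}$. Then $Y'$ is also uniform. Couple the tables of $j$ to $Y$ and those of $l$ to $Y'$. The two distances have total expectation at most $2|\Jc|\sqrt{512k\Delta}$. Each missed time contributes more than $k/5$ to this total.
\end{IEEEproof}

\subsection{Simulation by the Traitors}

In scenario $\theta_i$, the traitors know $Z^n$ and $T_i^n$. They build the record as follows.
\begin{itemize}
\item They copy the replies of the honest sensors, which they overhear.
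\item They answer the cleaning questions about sensor $i$ from the actual $T_i^n$.
\item When step 2 involves $i$, they use the actual tables of $i$, and draw those of its partner from the conditional law in the coupling.
\item They make all other draws with their own coins, and send the resulting replies on behalf of the three traitors.
\end{itemize}
Given the record, the actual $(\omega_i,\omega_5)$ has law $\mu_i\times\mu_5$. Indeed, this holds initially. Each step adds a function of $\omega_i$ or of $\omega_5$, on which the corresponding $\mu$ is conditioned, or a value drawn using only the record and new coins, or one followed by the other. It follows by induction that each step has the prescribed law. Thus \emph{the record has the same distribution in all four scenarios}.

For the analysis, we continue the process after the decoder stops. Reveal $A_1^n$ and run the loop once more, starting from the pair $\{1,2\}$. No time remains fresh, because the value of an open true row of sensor 1 would be a heavy assignment. Finally, draw the $\omega_i$ independently from the final $\mu_i$. Together with $Z^n$ they define sequences $X_1^n,\ldots,X_4^n$ on a single probability space.

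Each step either leaves $\mu_i$ unchanged or conditions it on a value whose marginal law is given by $\mu_i$. So $\mu_i$ is a martingale, and at every stage it is the conditional law of the final $\omega_i$ given the record. In particular, the transcript and $X_i^n$ have the same joint law as in scenario $\theta_i$. Under the hypotheses of part 2, a union bound gives
\begin{equation}\Pr\big(\rho(\Mc)\le R\text{ and }\hat X_i^n=X_i^n\text{ for all }i\le4\big)\ge1-5\alpha.\label{eq:allfour}\end{equation}

\subsection{Accuracy of the Attack}

The row numbers $\hat e_t$ serve as guesses of the secret indices. The next lemma shows that few of them are wrong.

\begin{lemma}\label{lem:decoy}
For each $i\le4$, the expected number $F$ of decoy rows of $T_i^n$ closed by cleaning is at most $24n/\Delta$.
\end{lemma}
\begin{IEEEproof}
We drop the subscript $i$ and follow the quantity $H_\mu(T^n|S)$. Initially it equals $8k\cdot7n$, that is, $8k$ bits for each decoy row. Revealing a variable $V$ lowers it in expectation by $H_\mu(V|S)$. This is zero for a reply and for $A^n$. In step 2 it is at most $8k$ bits for each decoy row closed. At the end, $H_\mu(T^n|S)$ is at most $8k$ times the $\mu$-expected number of decoy rows still open. Cleaning must account for the remainder, so
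\begin{equation}8kF\le\E\sum_{\text{questions}}H_\mu(V|S),\label{eq:budget}\end{equation}
where $V$ is the answer to a cleaning question.

Consider one question $(C,x)$, with the record fixed. Expectations in this paragraph and the next are over $S$ under $\mu$. Let $g(S)=\mu(T_C=x|S)$ and $\bar g=\E\,g>\tau^{|C|}$. Let $D(S)$ be the set of decoy rows in $C$. For every $D\subset C$, we claim that
\begin{equation}\tau^{|D|}\,\mu\big(D(S)=D,\ g(S)>0\big)\le\tau^{|D|}\,\mu\big(T_{C\setminus D}=x_{C\setminus D}\big)\le\bar g.\label{eq:minimal}\end{equation}
The first inequality holds because $S$ determines the true rows. The second is an equality if $D$ is empty. Otherwise the minimality of $C$ bounds the middle term by $\tau^{|C|}$.

Sum \eqref{eq:minimal} over the $2^{|C|}$ sets $D$ and apply Jensen's inequality:
\[\E\Big[g\log\frac{\tau^{|D(S)|}}{g}\Big]\le\bar g\log\frac{\E\big[\tau^{|D(S)|}\mathbf 1\{g>0\}\big]}{\bar g}\le\bar g|C|.\]
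Since $-(1-g)\log(1-g)\le2g$, we obtain
\begin{equation}H_\mu(V|S)\le\E\Big[g\log\frac1g\Big]+2\bar g\le3\bar g|C|+(8k-\Delta)\,\E\big[g\,|D(S)|\big].\label{eq:question}\end{equation}

Here $\bar g|C|$ is the expected number of rows that the question closes, and $\E[g|D(S)|]$ is the expected number of decoys among them. At most $8n$ rows are ever closed. Summing \eqref{eq:question} over the process and using \eqref{eq:budget} gives $8kF\le24n+(8k-\Delta)F$.
\end{IEEEproof}

Every time $t$ belongs to exactly one of the sets $\Jc$. If the row chosen for $t$ is true and $t$ is not missed, then \eqref{eq:G} holds at time $t$ for the sensor that owns that row. Let $N_0$ be the number of times at which the labels lie outside $G$. Lemmas~\ref{lem:couple} and~\ref{lem:decoy} and the definition \eqref{eq:beta} give
\begin{equation}\E N_0\le\beta n.\label{eq:N0}\end{equation}

\subsection{Rate With Eavesdropping}

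Write $\mathbf X=(X_1^n,\ldots,X_4^n)$ and $\mathbf P=(P_1^n,\ldots,P_4^n)$. Compare our process with the one in which the two draws of step 2 are independent. The latter amounts to drawing $Z^n,\omega_1,\ldots,\omega_5$ independently at the start and revealing functions of them truthfully. In it, $(Z^n,\mathbf P)$ is uniform.

By the chain rule, the divergence of our process from that one is the expected sum of the mutual informations of the couplings. Each is at most $64k|\Jc|$, so the divergence is at most $64kn$. By data processing, in our process
\[H(Z^n,\mathbf P)\ge nH(Z)+4nH(P_1)-64kn.\]
Counting the values of $Z^n$ compatible with $\mathbf X$ by \eqref{eq:rank}, and using \eqref{eq:N0}, gives
\[H(Z^n|\mathbf X)\le nH(Z)-4n\ell\Lambda^3+\beta\ell n.\]
Since $\mathbf P$ is part of $\mathbf X$, we have $H(\mathbf X)\ge H(Z^n,\mathbf P)-H(Z^n|\mathbf X)$. With \eqref{eq:Sigma} this yields
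\[\tfrac1nH(\mathbf X)\ge\Sigma-\beta\ell-4\log\Lambda-64k-1.\]

By Kraft's inequality, at most $2^{nR}$ transcripts have sum rate at most $R$. So $\mathbf X$ takes at most $2^{nR}$ values on the event in \eqref{eq:allfour}, and $H(\mathbf X)\le1+nR+5\alpha nM$. Taking $\alpha=1/(5M)$, we conclude that
\[R\ge\Sigma-\beta\ell-(4\log\Lambda+64k+3).\]
The term in parentheses does not depend on $\ell$, and $\beta\le\delta/4$. For large $\ell$ we therefore have $R\ge\Sigma-\delta\ell/2=\Sigma-\delta\Gamma$ and $\Gamma\ge1/\delta$. This proves part 2.

\section{Conclusion}\label{sec:conclusion}

For traitors that do not eavesdrop, we determined which convex constraints on the sensors' rates can be met by variable-rate codes, both with and without randomization. For traitors that do eavesdrop, we showed that the maximum entropy formula of \cite{KT} fails, and that almost all of the saving it predicts can be lost.

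The optimal rate with eavesdropping remains unknown in general. Theorem~\ref{thm:region} settles it when every scenario is exposed. In other cases it lies between \eqref{eq:kt} and the rate for perfectly informed traitors, and Theorem~\ref{thm:eaves} shows that it can lie close to the upper end. Our construction uses three traitors. We do not know whether eavesdropping can help one or two.

\end{document}
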